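\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gE}{\mathfrak{g}_E}
\newcommand{\su}{\mathfrak{su}(2)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Twisted signatures and primary splittings of rational homology spheres}
\author{Claude}
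\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Livingston showed that a rational homology $3$-sphere need not be smoothly rational homology cobordant to a connected sum of manifolds whose first homology groups have prime power order. They recorded the conjecture that such a splitting always exists topologically. We disprove this conjecture using twisted signatures. More generally, we filter the topological rational homology cobordism group by the number of primes dividing the order of the first homology, and show that each quotient after the first contains $\Z^\infty\oplus\Z_2^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the topological rational homology cobordism group of $3$-manifolds does not split along the primes. We begin with some background on this group and on the splitting problem, and then state the results and the obstruction behind them.

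\subsection{Rational homology cobordism and linking forms}

Two rational homology $3$-spheres $Y_0$ and $Y_1$ are \emph{topologically rational homology cobordant} if $Y_0\#-Y_1$ bounds a topological $4$-manifold with the rational homology of a ball. The equivalence classes form an abelian group $\Theta$ under connected sum. By Freedman's work, every integral homology sphere is trivial in $\Theta$ \cite{FQ}.

The classical invariant of this group is the linking form, which defines a surjection
\[
\Theta\to W(\Q/\Z)\cong\bigoplus_{p}W(\mathbb{F}_p).
\]
The summand $W(\mathbb{F}_p)$ is generated by the forms of lens spaces of order $p$. As far as the linking form can tell, every rational homology sphere is therefore a sum of pieces that each involve a single prime.

\subsection{Primary splittings}

For $k\geq1$, let $\Theta_k\subset\Theta$ be the subgroup generated by those $Y$ for which $|H_1(Y)|$ has at most $k$ distinct prime divisors. We say that $Y$ \emph{splits} if its class lies in $\Theta_1$.

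The smooth version of this notion was studied by Kim and Livingston \cite{KL}. Using Heegaard Floer correction terms, they proved that the smooth analogue of $\Theta/\Theta_1$ is infinitely generated. Their basic examples are lens spaces $L(pq,1)$, and they also found examples of order two. Related smooth results appear in \cite{ACP}, and the general framework of primary decomposition is discussed in \cite[Appendix A]{Cha}.

Correction terms are not invariants of topological cobordism. In the topological category, the conjecture recorded in \cite{KL} is that a splitting always exists, so that $\Theta_1=\Theta$. This would hold if the linking form were a complete invariant. It could also hold otherwise, since the kernel of the linking form might itself split along the primes.

\subsection{Lens spaces that do not split}

Our main result is that the conjecture fails, and that it still fails if any fixed number of primes is allowed in each summand.

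\begin{theorem}\label{thm:main}
For every $k\geq1$, the quotient $\Theta_{k+1}/\Theta_k$ contains a subgroup isomorphic to $\Z^\infty\oplus\Z_2^\infty$ that is generated by lens spaces. In particular, $\Theta_k\neq\Theta$ for every $k$.
\end{theorem}

The examples of infinite order are easy to describe. Given a squarefree integer $n>1$, let $\Theta(n)\subset\Theta$ be the subgroup generated by those $Y$ for which $n$ does not divide $|H_1(Y)|$. If $n$ has $k+1$ prime divisors, then $\Theta_k\subset\Theta(n)$.

\begin{theorem}\label{thm:lens}
Let $n$ be squarefree and composite, with $n\neq6,10$. Then $L(n,1)$ has infinite order in $\Theta/\Theta(n)$.
\end{theorem}

For instance, no nonzero multiple of $L(15,1)$ splits topologically.

\subsection{The obstruction}

To a rational homology sphere $Y$ and a character $\chi\colon H_1(Y)\to U(1)$ one associates the Casson--Gordon signature $\sigma(Y,\chi)$. We also set $z(Y,\chi)=1+b_1(Y;\chi)$ if $\chi$ is nontrivial, and $z(Y,\chi)=0$ otherwise. Both are reviewed in Section~\ref{sec:signatures}.

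Fix distinct primes $p_1,\dots,p_r$. A character $\chi$ of a finite abelian group is the product of its primary parts. For $I\subset\{1,\dots,r\}$, we write $\chi_I$ for the product of the $p_i$-primary parts with $i\in I$.

\begin{theorem}\label{thm:obstruction}
Set $n=p_1\cdots p_r$ and suppose that the class of $Y$ lies in $\Theta(n)$. There is a subgroup $K\subset H_1(Y)$, on which the linking form vanishes, such that every character $\chi$ of $H_1(Y)/K$ satisfies
\begin{equation}\label{eq:obstruction}
\Bigl|\sum_{I}(-1)^{|I|}\sigma(Y,\chi_I)\Bigr|\leq\sum_{I}z(Y,\chi_I).
\end{equation}
Both sums run over the subsets $I\subset\{1,\dots,r\}$.
\end{theorem}

The proof has three steps.

\begin{description}
\item[Step 1] Bound the twisted intersection form of an open set with finite cyclic fundamental group in a closed smooth $4$-manifold. This uses a moduli space that consists entirely of flat connections.
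\item[Step 2] Deduce that $|\sigma(Y,\chi)|\leq z(Y,\chi)$ whenever $(Y,\chi)$ bounds a topological rational homology ball. Step~1 is insensitive to connected sums with $S^2\times S^2$, so stable smoothing applies.
\item[Step 3] Eliminate the summands of the hypothetical splitting. We glue $2^r$ copies of the cobordism along these summands, following the edges of an $r$-dimensional cube. Only copies of $Y$ remain in the boundary, and we apply Step~2 to the result.
\end{description}

\subsection{Discussion of the obstruction}

Step~3 cannot be skipped. Suppose that $Y$ is cobordant to $Z_1\#Z_2$ and that we apply Step~2 directly to $Y\#-Z_1\#-Z_2$. The signatures of the $Z_i$ cancel in the alternating sum, but their twisted Betti numbers accumulate in the error term, and nothing bounds them. The cube removes both contributions. The alternating sum itself is modelled on the comparison of correction terms in \cite{KL}.

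Inequalities like the one in Step~2 go back to Casson and Gordon \cite{CG1,CG2}. The classical topological proofs require a hypothesis on the fundamental group of the ball, or else a character of prime power order and a bound on the rank of the first homology of the ball; see also \cite{Gilmer}. Our characters have composite order, and our cobordisms are arbitrary. For smooth manifolds, Fintushel and Stern, Mati\'c, and Ruberman went beyond such hypotheses by counting reducible connections \cite{FS1,FS2,Matic,Ruberman}. We need a topological statement for which we know no published proof, and so we include one. It uses their counting argument together with Donaldson's orientations \cite{Donaldson}. We also discard a part of the obstruction space, an idea familiar from reduced virtual classes \cite{KiemLi}.

The obstruction shows that $L(10,1)$ does not split (Example~\ref{ex:ten}), but it does not decide whether $L(6,1)$ splits.

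\subsection{Organisation}

Section~\ref{sec:signatures} reviews twisted signatures. Sections~\ref{sec:flat}, \ref{sec:balls} and~\ref{sec:cube} carry out Steps~1, 2 and~3. In Section~\ref{sec:computations}, we evaluate the obstruction on lens spaces and prove Theorems~\ref{thm:main} and~\ref{thm:lens}.

\begin{convention}
Manifolds of dimension three and four are oriented, and are topological unless they are said to be smooth. Homology has integer coefficients unless others are indicated. A connected $4$-manifold can be smoothed away from a point \cite[Section 8.2]{FQ}, so loops and arcs will always be taken to be embedded with tubular neighbourhoods. For differential forms, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the $L^2$ norm and inner product.
\end{convention}

\section{Twisted signatures}\label{sec:signatures}

We collect the facts about twisted signatures that we need. References include \cite{APS,CG1,CG2,Gilmer}.

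\subsection{Signatures and nullities}

Let $N$ be a compact $4$-manifold with a character $\chi\colon\pi_1(N)\to U(1)$ of finite order. We write $b_i(N;\chi)$ for the dimension of $H_i(N;\C_\chi)$. The space $H_2(N;\C_\chi)$ carries a Hermitian intersection form. Its positive and negative indices are denoted by $b^\pm(N;\chi)$, and its signature by $\sign(N;\chi)$.

If $N$ is closed, then $\sign(N;\chi)=\sign(N)$. For smooth $N$ this is a consequence of the index theorem. The topological case follows, because $N\#N$ becomes smoothable after connected sum with copies of $S^2\times S^2$ \cite[Section 8.6]{FQ}.

Given a closed $3$-manifold $Y$ with a character $\chi$ of finite order, some number $m>0$ of copies of $(Y,\chi)$ bounds a pair $(N,\chi)$. By Novikov additivity, the number
\[
\sigma(Y,\chi)=\frac1m\bigl(\sign(N;\chi)-\sign(N)\bigr)
\]
depends only on $(Y,\chi)$. It vanishes if $\chi$ is trivial, changes sign with the orientation, and is additive under connected sum.

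When $Y$ is a rational homology sphere, the number $z(Y,\chi)$ from the introduction is the dimension of the space of crossed homomorphisms $\pi_1(Y)\to\C_\chi$. Hence $z$ is also additive under connected sum. For a lens space, it equals $1$ on every nontrivial character.

\subsection{Lens spaces}

For $a\in\Z_n$, let $\psi_a$ be the character of $\Z_n$ that sends $1$ to $e^{2\pi ia/n}$. With a suitable orientation and identification $H_1(L(n,q))=\Z_n$, we have \cite[Proposition 2.12]{APS}
\begin{equation}\label{eq:cot}
\sigma(L(n,q),\psi_a)=\frac1n\sum_{g=1}^{n-1}\cot\frac{\pi g}{n}\,\cot\frac{\pi qg}{n}\,\bigl(e^{2\pi iag/n}-1\bigr).
\end{equation}
For $q=1$ and $0<a<n$, this simplifies to
\begin{equation}\label{eq:quadratic}
\sigma(L(n,1),\psi_a)=1-\frac{2a(n-a)}{n}.
\end{equation}

\section{Flat connections and twisted intersection forms}\label{sec:flat}

Let $X$ be a closed, connected, smooth $4$-manifold, and let $L\to X$ be the flat Hermitian line bundle with holonomy $\chi\colon\pi_1(X)\to U(1)$. For an open set $U\subset X$, let $b^+(U;\chi)$ be the largest dimension of a subspace of $H^2_c(U;L)$ on which $\int\omega\wedge\overline{\omega}$ is positive definite. Define $b^+(U)$ in the same way, using real forms. If $U$ is the interior of a compact topological manifold $N$, these numbers are $b^+(N;\chi)$ and $b^+(N)$. The goal of this section is the following result.

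\begin{theorem}\label{thm:flat}
Suppose that $b_1(X)=0$. Let $U\subset X$ be a connected open set with finite cyclic fundamental group such that $b^+(U)=b^+(X)$. Then
\[
b^+(U;\chi)\leq b^+(X)+1.
\]
\end{theorem}

Subsection~\ref{sub:framed} introduces a compact set $R$ of flat connections with a circle action. Subsection~\ref{sub:relaxed} shows that $R$ is cut out by a weakened form of the anti-self-duality equation. Subsections~\ref{sub:fixed} and~\ref{sub:count} count the fixed points. We refer to \cite[Chapters 4 and 5]{DK} for the analytic background.

\subsection{Framed flat connections}\label{sub:framed}

Fix a metric on $X$, a point $x_0\in U$, a unit vector in $L_{x_0}$, and a smooth loop $\gamma$ that generates $\pi_1(U,x_0)$. Set $E=L\oplus\underline{\C}$ and let $A_0$ be its product flat connection. The bundle $\gE$ of trace-free skew-Hermitian endomorphisms is identified with $\underline{\R}\oplus L$ by
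\[
(s,w)\mapsto\begin{pmatrix} is&w\\-\overline{w}&-is\end{pmatrix}.
\]

Consider the unitary $L^2_6$ connections on $E$ that induce the given flat connection on $\det E=L$. Divide by the $L^2_7$ gauge transformations of determinant one that equal the identity at $x_0$. The quotient $\cB$ is a Hilbert manifold. Let $\cE\to\cB$ be the associated bundle whose fibre consists of the self-dual $\gE$-valued $2$-forms of class $L^2_5$. Since $E$ admits a flat connection, the Chern--Weil formula gives
\begin{equation}\label{eq:CW}
\|F_A^+\|=\|F_A^-\|\qquad\text{for all }[A]\in\cB.
\end{equation}

The constant gauge transformations $\diag(w,w^{-1})$, taken modulo $\pm1$, define a smooth action of a circle $S^1$ on $\cB$ and on $\cE$. This circle acts on $\su=\R\oplus\C$ with weights $0$ and $1$. A nontrivial element fixes $[A]$ exactly when the holonomy of $A$ at $x_0$ is diagonal, and then the whole circle fixes $[A]$. In other words, the action on $\cB$ is semifree. Set
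\[
R=\bigl\{[A]\in\cB : F_A=0\text{ and }\hol_\gamma(A)=\diag(\chi(\gamma),1)\bigr\}.
\]
This set is invariant and contains $[A_0]$. It is compact, because the space of framed flat connections on $E$ is compact.

\subsection{The relaxed equations}\label{sub:relaxed}

Choose a real vector space $V_0$ of real $2$-forms, of dimension $b^+(X)$, and a complex vector space $V_1$ of $L$-valued $2$-forms, of dimension $b^+(U;\chi)$. We require the forms to be smooth, closed and compactly supported in $U$, and the wedge pairing to be positive definite on each space. View $V=V_0\oplus V_1$ as a space of $\gE$-valued forms. The circle acts on it, and
\begin{equation}\label{eq:positive}
\|\omega^+\|>\|\omega^-\|\qquad\text{for all nonzero }\omega\in V.
\end{equation}

If $[A]\in R$, then $A$ and $A_0$ have the same holonomy on $\pi_1(U,x_0)$. There is thus a unique parallel isomorphism $u_A\colon(E,A_0)|_U\to(E,A)|_U$ that is the identity at $x_0$. For $\omega\in V$, set $\omega_A=u_A\,\omega\,u_A^{-1}$. This form is $d_A$-closed and compactly supported in $U$, and $\|\omega_A^\pm\|=\|\omega^\pm\|$. It depends continuously and equivariantly on $(A,\omega)$.

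\begin{definition}
A linear map $j$ from $V$ to the self-dual $\gE$-valued forms is \emph{admissible} at $[A]\in R$ if
\begin{equation}\label{eq:admissible}
\langle j(\omega),\omega_A^+\rangle>\|j(\omega)\|\,\|\omega^-\|\qquad\text{for all nonzero }\omega\in V.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:linear}
Let $j$ be admissible at $[A]$, and let $\omega\in V$ be nonzero. There is no $\gE$-valued $2$-form $\phi$ such that
\[
\phi^+=j(\omega),\qquad\|\phi^+\|=\|\phi^-\|,\qquad\int_X\operatorname{tr}(\phi\wedge\omega_A)=0.
\]
\end{lemma}

\begin{proof}
The third condition says that $\langle\phi^+,\omega_A^+\rangle=\langle\phi^-,\omega_A^-\rangle$. By the second, the right-hand side is at most $\|\phi^+\|\,\|\omega^-\|$. Together with the first, this contradicts \eqref{eq:admissible}.
\end{proof}

\begin{construction}
By \eqref{eq:positive}, the map $\omega\mapsto\omega_A^+$ is admissible at $[A]$. Condition \eqref{eq:admissible} is convex in $j$, open in $(A,j)$, and invariant under the circle action. Using a partition of unity and then averaging over $S^1$, we obtain a smooth equivariant section $[A]\mapsto j_A$ of $\Hom(V,\cE)$ that is admissible at every point of $R$. Define a smooth equivariant section of $\cE\oplus\underline{\C}$ over $\cB\times V$ by
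\[
\Phi([A],\omega)=\bigl(F_A^+-j_A(\omega),\ \hol_\gamma(A)_{12}\bigr),
\]
where the subscript denotes the upper right matrix entry. This section vanishes on $R\times\{0\}$.
\end{construction}

The additional variable $\omega$ raises the index of the equations. The next proposition shows that it creates no new solutions near $R$.

\begin{proposition}\label{prop:isolated}
The set $R\times\{0\}$ has a neighbourhood that contains no other zero of $\Phi$.
\end{proposition}

\begin{proof}
Suppose otherwise. Since $R$ is compact, there are zeros $([A_i],\omega_i)\notin R\times\{0\}$ such that $\omega_i\to0$ and $A_i\to A$ in $L^2_6$, where $[A]\in R$ and $A$ is smooth.

If $\omega_i=0$, then $A_i$ is flat by \eqref{eq:CW}. Its holonomy along $\gamma$ is then a diagonal matrix whose order divides $|\pi_1(U)|$. There are finitely many such matrices, so for large $i$ this holonomy equals $\hol_\gamma(A)$, and $[A_i]\in R$. We may therefore assume that $\varepsilon_i=\|\omega_i\|$ is positive, and that $\omega_i/\varepsilon_i$ converges to a nonzero $\omega\in V$.

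We first extract a limit of the rescaled curvatures $F_i=F_{A_i}$. The equation $F_i^+=j_{A_i}(\omega_i)$ shows that $F_i^+$ is $O(\varepsilon_i)$ in $L^2_5$, and \eqref{eq:CW} then gives $\|F_i\|=O(\varepsilon_i)$. The Bianchi identity yields
\[
d_{A_i}F_i=0,\qquad d_{A_i}^*F_i=-2*d_{A_i}F_i^+.
\]
By the elliptic estimate for $d_{A_i}\oplus d_{A_i}^*$, whose constant is uniform because $A_i\to A$, the form $F_i$ is $O(\varepsilon_i)$ in $L^2_5$. After passing to a subsequence, $F_i/\varepsilon_i$ converges in $C^1$ to a form $\phi$ with
\begin{equation}\label{eq:limit}
d_A\phi=0,\qquad\phi^+=j_A(\omega),\qquad\|\phi^+\|=\|\phi^-\|.
\end{equation}

Next, we claim that $\phi$ integrates to zero over every sphere in $U$. Let $f\colon[0,1]^2\to U$ be a smooth map that sends the boundary to $x_0$. Trivialise $f^*E$ by $A_i$-parallel transport along the segments $t\mapsto(s,t)$, starting from the frame of $E_{x_0}$ at $t=0$. In this trivialisation the connection form is $a_i(s,t)\,ds$, with $a_i(s,0)=0$, and the curvature is $\partial_ta_i\,dt\wedge ds$. In particular, $a_i=O(\varepsilon_i)$ uniformly.

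The holonomy around the boundary of the square is trivial, since $f$ is constant there. In our trivialisation, parallel transport along the bottom and the two vertical sides is the identity. The same must then hold along the top side. Expanding the path-ordered exponential of $a_i(s,1)\,ds$, we obtain
\[
\int_{[0,1]^2}f^*F_i=\pm\int_0^1a_i(s,1)\,ds=O(\varepsilon_i^2).
\]
The trivialisations converge uniformly to the $A$-parallel trivialisation of $f^*E$. Dividing by $\varepsilon_i$ and passing to the limit, we find that $\int f^*\phi=0$ in the latter. This proves the claim.

On the universal cover $\widetilde U$, the flat bundle $(\gE,A)$ is trivial, and $\phi$ lifts to a closed $\su$-valued form. By the Hurewicz theorem, $H_2(\widetilde U)$ is generated by spheres, so the claim implies that this lift is exact. The cover is finite, and hence $\omega_A$ lifts to a closed form with compact support. Stokes' theorem on $\widetilde U$ now gives $\int_X\operatorname{tr}(\phi\wedge\omega_A)=0$. In view of \eqref{eq:limit}, this contradicts Lemma~\ref{lem:linear}.
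\end{proof}

\subsection{Fixed points and orientations}\label{sub:fixed}

The tangent space $T_{[A]}\cB$ is $\Omega^1(\gE)/d_A\Omega^0_0(\gE)$, where $\Omega^0_0$ denotes the sections that vanish at $x_0$ and Sobolev completions are understood. Along $R\times\{0\}$, the linearisation $D\Phi$ is obtained from the usual operator
\[
\delta_A=d_A^*\oplus d_A^+\colon\Omega^1(\gE)\to\Omega^0(\gE)\oplus\Omega^+(\gE)
\]
by finite rank changes: the framing adds $\su$ to the source, the variable $\omega$ adds $V$ to the source, and the holonomy condition adds $\C$ to the target. Thus $D\Phi$ is Fredholm, and over $R$ we have
\begin{equation}\label{eq:det}
\det D\Phi\cong\det\delta_A\otimes\det\su\otimes\det V\otimes(\det\nolimits_{\R}\C)^*.
\end{equation}

Since $H_1(X)$ is finite, $R$ contains finitely many fixed points, and $[A_0]$ is one of them. At a fixed point $[A]$, there is a parallel splitting $E=\lambda\oplus\lambda'$ into flat line bundles, whose fibres at $x_0$ are the two coordinate axes. Accordingly, $\gE=\underline{\R}\oplus\mu$ with $\mu=\lambda\otimes(\lambda')^{-1}$. The circle acts on these summands with weights $0$ and $1$. Hence $D\Phi=D_0\oplus D_1$, where $D_0$ is the part of weight zero and $D_1$ is complex linear. The isomorphism \eqref{eq:det} respects this decomposition and the complex structures.

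\begin{lemma}\label{lem:index}
At each fixed point, $D_0$ is invertible and $D_1$ has complex index
\[
d=b^+(U;\chi)-b^+(X)-1.
\]
\end{lemma}

\begin{proof}
Writing $j_0$ for the restriction of $j_A$ to $V_0$, we have
\begin{equation}\label{eq:D0}
D_0\colon\bigl(\Omega^1(X)/d\Omega^0(X)\bigr)\oplus V_0\to\Omega^+(X),\qquad(a,\omega)\mapsto d^+a-j_0(\omega).
\end{equation}
Its index is $b_1(X)-b^+(X)+\dim V_0=0$. If $(a,\omega)$ lies in the kernel, then Lemma~\ref{lem:linear} applied to $\phi=da$ shows that $\omega=0$. Then $d^+a=0$, so $a$ is closed, and therefore exact. Hence $D_0$ is invertible.

Since $\mu$ is flat, the $\mu$-component of $\delta_A$ has complex index $-1-b^+(X)$. The framing adds $1$, the space $V_1$ adds $b^+(U;\chi)$, and the holonomy condition subtracts $1$.
\end{proof}

At each fixed point, the line $\det D\Phi=\det D_0\otimes\det D_1$ now has a \emph{local orientation}. It is the product of the canonical orientation for an invertible operator and the complex orientation. To compare different fixed points, we use the following theorem of Donaldson \cite[Section 3, in particular Proposition 3.25]{Donaldson}; see also \cite[Section 7.1.6]{DK}.

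\begin{theorem}\label{thm:Donaldson}
Let $E$ be a $U(2)$-bundle over a closed, connected, smooth $4$-manifold $X$. The line bundle $\det\delta_A$ over the space of connections with fixed determinant is orientable, and gauge transformations of determinant one preserve its orientations.

Fix an orientation of $H^0(X;\R)\oplus H^1(X;\R)\oplus H^+(X;\R)$. A splitting $E=\lambda\oplus\lambda'$ then determines an orientation $o(\lambda)$ of this line bundle: at a split connection, use the fixed orientation on the diagonal part and the complex orientation on the off-diagonal part. For two splittings of $E$,
\[
o(\lambda_0)=(-1)^{(c_1(\lambda_0)-c_1(\lambda_1))^2}\,o(\lambda_1).
\]
\end{theorem}

\begin{lemma}\label{lem:signs}
The line bundle $\det D\Phi$ over $R$ has an orientation that agrees with the local orientation at every fixed point.
\end{lemma}

\begin{proof}
Orient $\det\delta_A$ by $o(L)$, orient $V_0$ arbitrarily, and use \eqref{eq:det} to orient $\det D\Phi$. At a fixed point, the classes $c_1(\lambda)$ and $c_1(L)$ are torsion, so $o(\lambda)=o(L)$ by Theorem~\ref{thm:Donaldson}. Our orientation is therefore the product of the complex orientation of $\det D_1$ with an orientation of $\det D_0$. The latter is built from the fixed orientations of $H^0\oplus H^+$, of $\R\subset\su$ and of $V_0$, by a rule that does not depend on the fixed point.

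The operator \eqref{eq:D0} depends on the fixed point only through $j_0$. The isomorphism $u_A$ carries $L$ to $\lambda$ and $\underline{\C}$ to $\lambda'$, so for $\omega\in V_0$ the form $\omega_A$ is the real form $\omega$ itself. Consequently, the maps $j_0$ all lie in a single convex set, namely that of linear maps $V_0\to\Omega^+(X)$ satisfying \eqref{eq:admissible} with $\omega_A=\omega$. By the proof of Lemma~\ref{lem:index}, every map in this set makes \eqref{eq:D0} invertible. The sign that compares our orientation with the local one is thus the same at all fixed points. If it is negative, we reverse our orientation.
\end{proof}

\subsection{Counting the fixed points}\label{sub:count}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Suppose that the index $d$ of Lemma~\ref{lem:index} is positive. Restrict $\Phi$ to a small invariant neighbourhood of $R\times\{0\}$ on which it is Fredholm, has no further zeros (Proposition~\ref{prop:isolated}), and over which the orientation of Lemma~\ref{lem:signs} extends. Fredholm maps are locally proper, so the zero set remains compact under the small finite rank perturbations that follow.

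Near each fixed point, choose an equivariant chart and an equivariant trivialisation of the bundle. Because $d\geq0$, there is an arbitrarily small complex linear map $\kappa$ of finite rank such that $D_1+\kappa$ is surjective. Add $\kappa$, multiplied by an invariant cutoff function, to $\Phi$. This does not change $\Phi$ on the fixed locus, and the fixed zeros are now regular. The zeros that are not yet regular form a compact subset of the locus where the circle acts freely. There, equivariant sections are sections over the quotient manifold. By Sard's theorem, a further small equivariant perturbation, supported in the free locus, makes all zeros regular.

Let $M$ be the union of those components of the perturbed zero set that contain a fixed point. It is a closed oriented manifold of dimension $2d$ with a semifree circle action. The action has $\ell\geq1$ fixed points. By Lemma~\ref{lem:signs}, the tangent space at each of them is $\C^d$, with the standard action and the complex orientation.

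Remove invariant open balls around the fixed points and divide by the circle. We obtain a compact oriented manifold whose boundary consists of $\ell$ copies of $\C P^{d-1}$, all oriented in the same way. The Euler class $e$ of the circle bundle over this manifold restricts to that of the Hopf bundle on each copy. Hence $e^{d-1}$ evaluates to $\pm\ell$ on the boundary. It must also evaluate to zero, since it extends over the manifold. This contradiction shows that $d\leq0$.
\end{proof}

\section{Topological rational homology balls}\label{sec:balls}

We now pass to the topological category. Stabilisation by $S^2\times S^2$ does no harm in Theorem~\ref{thm:flat}, provided that it takes place inside $U$.

\begin{proposition}\label{prop:ball}
Let $B$ be a topological rational homology $4$-ball with boundary $Y$, and let $\chi$ be a character of $H_1(B)$. Then $|\sigma(Y,\chi)|\leq z(Y,\chi)$.
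\end{proposition}

\begin{proof}
We may assume that $\chi$ is nontrivial on $Y$. Set $h=b_1(Y;\chi)$. After reversing the orientation if necessary, it suffices to prove that $\sigma(Y,\chi)\leq1+h$.

The kernel of $\chi\colon\pi_1(B)\to U(1)$ has finite index, so it is finitely generated. Surgery on loops representing generators turns $B$ into a manifold $N$ with $\partial N=Y$, whose fundamental group is the finite cyclic group $\operatorname{im}\chi$. The character is defined on the closed manifold $X=N\cup_Y-B$. This manifold is obtained by surgery from $\partial(B\times[0,1])$, so it is null-bordant and its Kirby--Siebenmann invariant vanishes \cite[Section 10.2]{FQ}. After replacing $N$ by its connected sum with enough copies of $S^2\times S^2$, we may therefore assume that $X$ is smooth \cite[Section 8.6]{FQ}.

Since $B$ is a rational homology ball, we have $b_1(X)=0$ and $b^+(X)=b^+(N)$. Theorem~\ref{thm:flat}, applied to the interior of $N$, gives
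\begin{equation}\label{eq:bplus}
b^+(N;\chi)\leq b^+(N)+1.
\end{equation}

It remains to count dimensions. As $\pi_1(N)$ is finite and $\chi$ is nontrivial on $Y$, the groups $H_0(N;\C_\chi)$, $H_1(N;\C_\chi)$ and $H_1(N,Y;\C_\chi)$ vanish. By duality, so does $H_3(N;\C_\chi)$. Likewise, $b_1(N)=b_3(N)=0$. Comparing Euler characteristics, we obtain $b_2(N;\chi)=b_2(N)+1$. The ordinary intersection form of $N$ is nondegenerate. The exact sequence of the pair $(N,Y)$ shows that the radical of the twisted form has dimension $h$. Consequently,
\[
\sign(N)=2b^+(N)-b_2(N),\qquad\sign(N;\chi)=2b^+(N;\chi)-\bigl(b_2(N)+1-h\bigr).
\]
Subtracting these and using \eqref{eq:bplus}, we find that $\sigma(Y,\chi)\leq1+h$.
\end{proof}

\section{Cubes of cobordisms}\label{sec:cube}

This section proves Theorem~\ref{thm:obstruction}. Throughout, $n=p_1\cdots p_r$ and the class of $Y$ lies in $\Theta(n)$.

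\subsection{Extending characters}\label{sub:extend}

By assumption, $Y$ is cobordant to a connected sum of manifolds, each of which has first homology of order prime to some $p_i$. Grouping the summands, we can write
\[
[Y]=[Z_1]+\dots+[Z_r],\qquad p_i\nmid|H_1(Z_i)|,
\]
where some of the $Z_i$ may be $S^3$. Take a rational homology ball bounded by $Y\#-Z_1\#\cdots\#-Z_r$ and attach $3$-handles along the summing spheres. The result is a connected manifold $W$ with
\[
\partial W=Y\sqcup-Z_1\sqcup\dots\sqcup-Z_r,\qquad b_1(W)=b_2(W)=0.
\]
Set $K=\ker(H_1(Y)\to H_1(W))$. Since $H_2(W;\Q)=0$, the linking form of $Y$ vanishes on $K$.

Let $\chi$ be a character of $H_1(Y)/K$. This group embeds in the finite group $H_1(W)$, so $\chi$ extends to $H_1(W)$. We fix an extension and call it $\chi$ as well. Each $\chi_I$ is then defined on $W$. The $p_i$-primary part of $\chi$ is trivial on $Z_i$, and therefore
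\begin{equation}\label{eq:match}
\chi_I|_{Z_i}=\chi_{I\cup\{i\}}|_{Z_i}\qquad\text{for }i\notin I.
\end{equation}

\subsection{Gluing the cube}

\begin{construction}
For each $I\subset\{1,\dots,r\}$, let $W_I$ be a copy of $W$ whose orientation is multiplied by $(-1)^{|I|}$. Whenever $i\notin I$, glue $W_I$ to $W_{I\cup\{i\}}$ by the identity map of $Z_i$. These two pieces are oppositely oriented, and every copy of every $Z_i$ is used exactly once. We obtain a connected oriented manifold $Q$ with
\[
\partial Q=\bigsqcup_I(-1)^{|I|}Y.
\]
The pattern of the gluing is the edge graph $\Gamma$ of the $r$-dimensional cube.
\end{construction}

\begin{proposition}\label{prop:cube}
The connected sum of the manifolds $(-1)^{|I|}Y$ bounds a rational homology ball that carries a character restricting to $\chi_I$ on the summand indexed by $I$.
\end{proposition}

\begin{proof}
The Mayer--Vietoris sequence shows that $b_2(Q)=0$, and gives an exact sequence
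\[
0\to T\to H_1(Q)\to H_1(\Gamma)\to0.
\]
Here $T$ is the finite group obtained from $\bigoplus_IH_1(W_I)$ by identifying, for each edge of $\Gamma$, the two images of the corresponding group $H_1(Z_i)$. By \eqref{eq:match}, the characters $\chi_I$ on the pieces $W_I$ combine to give a character of $T$.

Choose disjoint loops in the interior of $Q$ that map to a basis of $H_1(\Gamma)$, and let $Q'$ be the result of surgery on them. Then $T$ maps isomorphically to $H_1(Q')$, so our character is defined on $Q'$.

We check that $b_2(Q')=0$. A connected $4$-manifold bounded by $2^r$ rational homology spheres satisfies $b_3=b_1+2^r-1$. Each surgery lowers $b_1$ by one, and hence also lowers $b_3$ by one. It raises the Euler characteristic by two, and so it leaves $b_2$ unchanged.

Finally, join one boundary component of $Q'$ to each of the others by disjoint arcs, and remove open tubular neighbourhoods of these arcs. This changes neither the fundamental group nor $b_2$, and it replaces the boundary by the connected sum of its components. The resulting manifold has $b_1=b_2=0$ and connected boundary, so it is the required rational homology ball.
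\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $K$ be as in Subsection~\ref{sub:extend}. Apply Proposition~\ref{prop:ball} to the ball given by Proposition~\ref{prop:cube}. Both $\sigma$ and $z$ are additive under connected sum, and reversing the orientation changes the sign of $\sigma$ while preserving $z$. The resulting inequality is \eqref{eq:obstruction}.
\end{proof}

\section{Explicit computations for lens spaces}\label{sec:computations}

We now apply Theorem~\ref{thm:obstruction} to lens spaces of squarefree order $n=p_1\cdots p_r$. For these, the unknown subgroup $K$ causes no difficulty.

\begin{lemma}\label{lem:anisotropic}
If $n$ is squarefree, then the linking form of $L(n,q)$ vanishes on no nontrivial subgroup.
\end{lemma}

\begin{proof}
A nontrivial subgroup of $\Z_n$ contains $n/p$ for some prime $p$ dividing $n$. The self-linking of this element is $u(n/p)/p$ for some $u$ prime to $n$. This is nonzero in $\Q/\Z$.
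\end{proof}

\subsection{Elements of infinite order}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Let $Y$ be the connected sum of $m\geq1$ copies of $L(n,1)$, and suppose that its class lies in $\Theta(n)$. Let $K$ be as in Theorem~\ref{thm:obstruction}. We average \eqref{eq:obstruction} over all characters $\chi$ of $H_1(Y)/K$.

By Lemma~\ref{lem:anisotropic}, the first homology of each summand injects into $H_1(Y)/K$. The restriction of $\chi$ to a given summand is therefore uniformly distributed among the characters of $\Z_n$. It follows that the restriction of $\chi_I$ is uniformly distributed among the characters of order dividing $n_I=\prod_{i\in I}p_i$. These are the $\psi_{nb/n_I}$ with $0\leq b<n_I$. On each summand, the mean of $z$ is thus $1-1/n_I$. By \eqref{eq:quadratic}, the mean of $\sigma$ is
\[
\frac1{n_I}\sum_{b=1}^{n_I-1}\Bigl(1-\frac{2nb(n_I-b)}{n_I^2}\Bigr)=1-\frac1{n_I}-\frac n3\Bigl(1-\frac1{n_I^2}\Bigr).
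\]
Now sum over $I$ and divide by $m$. On the left of \eqref{eq:obstruction}, the terms that do not depend on $I$ cancel, and we are left with
\[
\frac n3\prod_{i}\Bigl(1-\frac1{p_i^2}\Bigr)-\prod_i\Bigl(1-\frac1{p_i}\Bigr)\leq2^r-\prod_i\Bigl(1+\frac1{p_i}\Bigr).
\]
Setting $g(p)=\frac12(p-p^{-1})$, we rewrite this as
\begin{equation}\label{eq:numerical}
\frac{2^r}{3}\prod_ig(p_i)\leq2^r-\prod_i\Bigl(1+\frac1{p_i}\Bigr)+\prod_i\Bigl(1-\frac1{p_i}\Bigr).
\end{equation}

The right-hand side is less than $2^r$, so $\prod_ig(p_i)<3$. The function $g$ is increasing, and its values at $2,3,5,7,11$ are
\[
\tfrac34,\quad\tfrac43,\quad\tfrac{12}5,\quad\tfrac{24}7,\quad\tfrac{60}{11}.
\]
Since $r\geq2$, the only possibilities are $n=6,10,14,30$. For $n=14$, inequality \eqref{eq:numerical} reads $\frac{24}7\leq\frac{19}7$, and for $n=30$ it reads $\frac{96}{15}\leq\frac{88}{15}$. Both are false, so $n$ is $6$ or $10$.
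\end{proof}

\begin{example}\label{ex:ten}
For a single lens space of squarefree order, Lemma~\ref{lem:anisotropic} gives $K=0$, and we may use any character. On $L(10,1)$, the primary parts of $\psi_9$ are $\psi_5$ and $\psi_4$. The left-hand side of \eqref{eq:obstruction} is $|-\frac45+4+\frac{19}5|=7$, while the right-hand side is $3$. Together with Theorem~\ref{thm:lens}, this shows that $L(pq,1)$ does not split for any distinct primes $p,q$ with $pq\neq6$.
\end{example}

\subsection{Elements of order two}

For amphichiral lens spaces, we replace the average by a Fourier coefficient.

\begin{proposition}\label{prop:two}
Suppose that $n=x^2+y^2$ is squarefree with $r$ prime divisors, where $x$ and $y$ are integers with $x>2^{r+4}y>0$. Choose $q$ with $qx\equiv y\pmod n$. Then $L(n,q)$ has order two both in $\Theta$ and in $\Theta/\Theta(n)$.
\end{proposition}

\begin{proof}
As $n$ is squarefree, $x$ and $y$ are prime to $n$. Hence $q$ exists and satisfies $q^2\equiv-1\pmod n$. It follows that $L(n,q)$ admits an orientation-reversing homeomorphism, so twice its class vanishes in $\Theta$.

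Suppose that its class lies in $\Theta(n)$, and set
\[
D(a)=\sum_I(-1)^{|I|}\sigma\bigl(L(n,q),(\psi_a)_I\bigr).
\]
Theorem~\ref{thm:obstruction} and Lemma~\ref{lem:anisotropic} give $|D(a)|\leq2^r$ for all $a\in\Z_n$. Thus the coefficient
\[
c=\frac1n\sum_{a\in\Z_n}D(a)\,e^{-2\pi iax/n}
\]
satisfies $|c|\leq2^r$.

If $i\notin I$, then $(\psi_a)_I$ is unchanged when $a$ is replaced by $a+n/p_i$. Since $p_i$ does not divide $x$, the term indexed by $I$ contributes nothing to $c$. Only $I=\{1,\dots,r\}$ remains, and \eqref{eq:cot} gives
\[
|c|=\frac1n\cot\frac{\pi x}n\,\cot\frac{\pi y}n.
\]
We have $0<y<x\leq n/4$, and $\cot(\pi s)\geq1/(4s)$ for $0<s\leq1/4$. Therefore
\[
|c|\geq\frac n{16xy}>\frac x{16y}>2^r,
\]
which is a contradiction.
\end{proof}

\subsection{Independence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $r=k+1$. By a theorem of Hecke \cite{Hecke}, every open sector of $\C$ with vertex at the origin contains infinitely many Gaussian primes. Take $r$ Gaussian primes with distinct prime norms and with sufficiently small positive arguments. Their product $x+iy$ satisfies the hypotheses of Proposition~\ref{prop:two}, and the norms can be chosen to avoid any given finite set of primes.

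We can therefore choose, inductively, lens spaces $Y_1,Y_2,\dots$ whose orders $n_1,n_2,\dots$ are pairwise coprime, squarefree, and have exactly $r$ prime divisors each. For odd $j$ we take $Y_j=L(n_j,1)$ with $n_j>10$. For even $j$ we take $Y_j$ as in Proposition~\ref{prop:two}. All of these classes lie in $\Theta_{k+1}$.

Suppose that a finite sum $\sum_jm_j[Y_j]$ lies in $\Theta_k$, and fix $j$. The group $\Theta(n_j)$ contains $\Theta_k$, as well as $[Y_l]$ for every $l\neq j$. Hence it contains $m_j[Y_j]$. If $j$ is odd, then $m_j=0$ by Theorem~\ref{thm:lens}. If $j$ is even, then $m_j$ is even by Proposition~\ref{prop:two}. Since $2[Y_j]=0$ for even $j$, the $Y_j$ generate a subgroup of $\Theta_{k+1}/\Theta_k$ isomorphic to $\Z^\infty\oplus\Z_2^\infty$.
\end{proof}

\end{document}
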